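# Density of Kinks in Weakly Disordered Peierls Chains beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal-energy lattice configuration of a half-filled Su–Schrieffer–Heeger chain whose hopping amplitudes have a bounded random part of strength $\epsilon$. The lattice is classical, the electron energy is kept exactly, and the electron–phonon coupling is arbitrary. We prove that the density $\nu$ of dimerization kinks obeys $\nu^{-1/2}=\mathrm{const}/\epsilon+O(1)$, with the constant predicted by Mostovoy, Figge and Knoester from a continuum approximation. For continuously distributed disorder we also determine the next term. One part of it is fixed by the profile of a kink. The other is proportional to the skewness of the disorder and is absent from the random field Ising description. For symmetric disorder the correction lowers the density, at least as much as in the Ising chain.

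## I. Introduction

Mostovoy, Figge and Knoester [1,2] argued that weak off-diagonal disorder creates kinks in the ground state of a Peierls chain [3]. The mechanism is that of Imry and Ma [4]: on a long enough stretch, the disorder favors one of the two dimerizations by more than the cost of two kinks. To calculate the density, they passed to a continuum model, expanded the energy to first order in the disorder, and replaced the kinks by abrupt steps. At zero temperature they found a density proportional to the variance of the disorder.

Their solution has negative entropy at low temperature, and it deviates from their simulations of a random field Ising model (RFIM) with a prescribed cell size. The corrections to the leading law thus depend on short-distance structure that the approximations discard.

The RFIM is by now well understood. Its walls lie at the large extrema of the integrated field [5,6], and its free and ground state energies are known to all orders in the inverse wall energy [7,8]. These results take abrupt walls and independent fields as given. The rigorous work on Peierls ground states and kinks that we know of [9–11] concerns chains without disorder.

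In this paper we start from the lattice Su–Schrieffer–Heeger (SSH) energy and prove the first two terms of the weak-disorder expansion of the kink density. The model and the result are stated in Sec. II. In Sec. III we classify the stable configurations of the ordered chain. In Sec. IV we derive an effective energy of kinks with a controlled error, and in Sec. V we count the kinks. Section VI identifies the correction and compares it with the RFIM. We conclude in Sec. VII. Two technical estimates are proved in the Appendices.

## II. Lattice model of a disordered Peierls chain

Consider an open chain with $L$ bonds. Let $t_n$ be the hopping amplitude between atoms $n$ and $n+1$, and let $T$ be the tridiagonal hopping matrix. In units of the mean bare hopping amplitude, the energy at half filling is

$$E(t)=\frac K2\sum_{n=1}^L(t_n-1-\epsilon\omega_n)^2-\mathrm{Tr}\,|T| .\tag{1}$$

The stiffness $K>0$ is arbitrary. The $\omega_n$, $n\in\mathbb Z$, are independent, identically distributed and bounded, with mean 0, variance 1 and third moment $m_3$. We put $h=K\epsilon$ and $\eta_n=(-1)^n\omega_n$. Positive constants $c,C$ depend only on $K$ and the law of $\omega_n$, unless stated otherwise.

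Without disorder, the energy per bond of the configurations $t^\pm_n=W\pm(-1)^n\delta$ is

$$\frac K2[(W-1)^2+\delta^2]-\int_0^{2\pi}\frac{dq}{2\pi}\,\Omega(q),\qquad \Omega(q)=2\sqrt{W^2\cos^2q+\delta^2\sin^2q}.$$

Its minimum has $0<\delta<W$ [9], and we fix these values. With $s_j=\int_0^{2\pi}\frac{dq}{2\pi}\cos(jq)/\Omega(q)$, they satisfy

$$K=2(s_0-s_2),\qquad K(W-1)=2W(s_0+s_2).\tag{2}$$

The order parameter is $\Delta_n=(-1)^n(t_n-t_{n-1})$. Put $\sigma(n)=+$ if $\Delta_n\ge0$ and $\sigma(n)=-$ otherwise. There is a *kink* at $x$ if $\sigma(x)\ne\sigma(x+1)$. It is *rising* if $\sigma(x)=-$ and *falling* otherwise.

Three properties of the ordered chain enter the result.

- The minimal energy $\mu>0$ of a kink. Kinks with this energy will be called minimal.
- The diagonal elements $\chi_s,\chi_w$ of the inverse Hessian of the energy at $t^+$, on a strong and on a weak bond.
- A length-independent constant $\rho$, defined as follows.

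We show in Sec. III that the minimal falling kinks are totally ordered by a relation $\preceq$. Fix one of them, $k^0$, and let $k^N$ be its translate to the right by an even number $N$ of bonds. Then

$$X_N=\max_{k^0\preceq k\preceq k^N}\frac1{2\delta}\sum_n\omega_n(k_n-k^N_n),\qquad 
\rho=\lim_{N\to\infty}\frac{N-\mathbb E X_N^2}{\sqrt{8N/\pi}} .\tag{3}$$

Here $2\delta hX_N$ is the largest disorder energy that the kink gains by moving back at most $N$ bonds.

**Main result.** *Let $\nu$ be any limit point, as $L\to\infty$, of the number of kinks per bond in minimizers of Eq. (1). Almost surely, with deterministic error bounds as $\epsilon\to0$,*

$$\nu^{-1/2}=\frac{\mu}{K\delta\epsilon}+O(1).\tag{4}$$

*If $\omega_n$ has a probability density, the limit in Eq. (3) exists and*

$$\boxed{\ \nu^{-1/2}=\frac{\mu}{K\delta\epsilon}+2\rho-\frac{\mu\,m_3\,(\chi_s-\chi_w)}{4\delta^2}+o(1).\ }\tag{5}$$

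*If this density is symmetric, then*

$$\rho\ge\rho_{\rm I}=\frac{\mathbb EY^2}{2\,\mathbb EY}>0,\tag{6}$$

*where $Y$ is the first positive value of the random walk with steps $\omega_n$.*

In the notation of Ref. [2], $\lambda=4/(\pi K)$, $v_F=2$, $\Delta_0=2\delta$ and $A=4\epsilon^2$. The first term of Eq. (4) is then their zero-temperature law.

We need some facts about the electron energy. Define

$$p_n=\frac{\partial\,\mathrm{Tr}|T|}{\partial t_n},\qquad f_n=K(t_n-1)-p_n,\qquad H_{nm}=\frac{\partial f_n}{\partial t_m}.$$

Fix a compact interval $B\subset(0,\infty)$ whose interior contains $[1,1+2/K]$ and $W\pm\delta$. All amplitudes will lie in $B$, except those set to zero to cut the chain. Call a stretch of bonds *regular* if on it $t$ is within $\gamma$ of $t^+$, or within $\gamma$ of $t^-$. The small constant $\gamma<\delta$ is fixed below. Appendix A proves the following.

**(E1)** $0\le p_n\le2$ for all positive amplitudes, and $|H_{nm}|\le C$.

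**(E2)** $(-1)^{n+m}H_{nm}\le0$ for $n\neq m$, and $H_{n,n+1}\ge c$.

**(E3)** Hold a stretch of $r$ bonds fixed. Put $\kappa_r=Cr^{-1/2}$ in general, and $\kappa_r=Ce^{-cr}$ if the stretch is regular. An arbitrary change on one side of it alters each $p_n$ and $H_{nm}$ on the other side by at most $\kappa_r$. The same bound holds for the energy cost of any change made on the other side. If $n$ and $m$ lie on opposite sides, then $|H_{nm}|\le\kappa_r$.

By (E3), the forces, the Hessian and the costs of finite changes are defined for infinite chains. They are continuous under pointwise convergence of $t$.

Since $\mathrm{Tr}|T|$ is even in each $t_n$, (E1) implies that a minimizer of Eq. (1) has $0\le t_n-1-\epsilon\omega_n\le2/K$. For small $\epsilon$ it therefore takes values in $B$, and it solves $f_n(t)=h\omega_n$.

## III. Kinks in the absence of disorder

The operator $\Omega=|T(t^\pm)|$ is the same for both signs. It is translation invariant, with symbol $\Omega(q)\ge2\delta$. Let $t$ coincide with a dimerized state far to the left and with a possibly different one far to the right. Then $T^2-\Omega^2$ has finite rank, so

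$$\Xi=|T|-\Omega=\int_0^\infty e^{-s|T|}(T^2-\Omega^2)e^{-s\Omega}\,ds$$

is of trace class. Define the excess energy

$$\mathcal E(t)=\frac K4\sum_n\left[(t_{n-1}-1)^2+(t_n-1)^2-2(W-1)^2-2\delta^2\right]-\mathrm{Tr}\,\Xi .\tag{7}$$

This is a sum of site terms, with $|T|_{nn}=(t_{n-1}p_{n-1}+t_np_n)/2$. By (E3) and dominated convergence, its differences are the energy costs defined above. By (E1) it is Lipschitz in $\ell^1$, and we extend it by continuity to configurations with summable tails.

From $T^2-\Omega^2=\Xi\Omega+\Omega\Xi+\Xi^2$ we obtain

$$2\,\mathrm{Tr}\,\Xi+\mathrm{Tr}\,\Xi\Omega^{-1}\Xi=\sum_n\left[s_0(t_{n-1}^2+t_n^2-2W^2-2\delta^2)+2s_2(t_{n-1}t_n-W^2+\delta^2)\right].$$

Inserting this into Eq. (7) and using Eq. (2) gives the identity

$$\mathcal E(t)=\frac K{8W}\sum_n(t_{n-1}+t_n-2W)^2+\frac12\mathrm{Tr}\,\Xi\Omega^{-1}\Xi .\tag{8}$$

This is the concavity argument of Kennedy and Lieb [9] with its remainder retained.

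The last term controls the Hilbert–Schmidt norm of $T^2-\Omega^2$, whose entries include $t_{n-1}t_n-W^2+\delta^2$. Since $\delta>0$, the sum and the product of $t_{n-1},t_n$ control the distance $d_n$ of this pair from $\{(W+\delta,W-\delta),(W-\delta,W+\delta)\}$. Hence

$$\mathcal E(t)\ge c\sum_nd_n^2 .\tag{9}$$

In particular $f(t^\pm)=0$ and $H(t^\pm)\ge c$, as is known from Ref. [11].

By (E3), the Hessian of an everywhere regular configuration has exponentially decaying entries and is continuous in the supremum norm of $t$. We choose $\gamma$ so small that it remains $\ge c$. Its inverse then decays exponentially too, because conjugation by $e^{\kappa n}$ is a small perturbation for small $\kappa$ [12]. The same holds for its averages along segments and for their restrictions to intervals.

Suppose that $t,t'$ are regular with the same sign on an interval $I$. Replace both by the dimerized state outside $I$, and integrate the Hessian along the segment between them. For $n\in I$ this gives

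$$|f_n(t)-f_n(t')|\le C\sum_{m\in I}e^{-c|n-m|}|t_m-t'_m|+Ce^{-c\,\mathrm{dist}(n,I^c)},\tag{10a}$$

$$|t_n-t'_n|\le C\sum_{m\in I}e^{-c|n-m|}|f_m(t)-f_m(t')|+Ce^{-c\,\mathrm{dist}(n,I^c)}.\tag{10b}$$

*Stable configurations.* Call $t\in B^{\mathbb Z}$ stable if no finite change within $B$ lowers its energy at $\epsilon=0$. By (E1), a stable $t$ does not touch the ends of $B$, so $f(t)=0$.

Let $t^I$ equal $t$ on a finite interval $I$ and $t^+$ elsewhere. Cutting the two bonds next to $I$ changes energies by at most $C$, so stability gives $\mathcal E(t^I)\le C$. By Eq. (9), $\sum d_n^2<\infty$. Thus $t$ tends to a dimerized state at each end, exponentially fast by Eq. (10b).

Approximating competitors by finite changes, we see that $t$ minimizes $\mathcal E$ for its two limits. If the limits agree, Eq. (9) gives $t=t^\pm$. Otherwise $\mathcal E(t)=\mu$, where $\mu$ is the infimum of $\mathcal E$ for unequal limits. A shift by one bond shows that $\mu$ is the same for both orientations. So *every stable configuration is a dimerized state or a minimal kink.*

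Minimal kinks exist. Translate the members of a minimizing sequence so that $\Delta$ changes sign near the origin. Any pointwise limit is stable and is not $t^\pm$. Equation (9) then gives $\mu>0$.

*Ordering.* Write $t\preceq t'$ if $(-1)^nt_n\le(-1)^nt'_n$ for all $n$. We use the ordering argument of Aubry–Mather theory [13]. By (E2),

$$\mathcal E(k\vee k')+\mathcal E(k\wedge k')\le\mathcal E(k)+\mathcal E(k').$$

So if $k,k'$ are minimal kinks of the same orientation, $k\wedge k'$ is one too.

Suppose that $k\preceq k'$ and $k_n=k'_n$. With $\bar H$ the averaged Hessian,

$$0=f_n(k')-f_n(k)=\sum_{m\ne n}\bar H_{nm}(k'_m-k_m).$$

All terms have one sign, and $\bar H_{n,n\pm1}\neq0$. Hence $k_{n\pm1}=k'_{n\pm1}$, and by iteration $k=k'$. In general $k\wedge k'$ shares a bond with $k$ or $k'$, and so equals one of them. Distinct minimal kinks of one orientation are therefore strictly ordered at every bond.

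Comparing $k$ with its translate by two bonds shows that $(-1)^nk_n$ is strictly monotone on each sublattice. Since $\Delta_{n+1}-\Delta_n=(-1)^{n+1}(k_{n+1}-k_{n-1})$, *the order parameter of a minimal kink is strictly monotone.*

Let $\mathcal K_x$ be the set of minimal kinks with $\Delta_x\le0\le\Delta_{x+1}$, and $\bar{\mathcal K}_x$ the set with the reverse inequalities. Reflections and unit shifts show that all these sets are nonempty. They are compact, because pointwise limits remain stable. By monotonicity and Dini's theorem their members become regular at a uniformly bounded distance from $x$. By Eq. (10b) their tails are uniformly exponential.

## IV. Effective energy of disordered chains

For small $h$, the implicit function theorem in $\ell^\infty$ gives regular solutions $u^\pm(\omega)$ of $f_n(u)=h\omega_n$. With $\chi^\pm=H(t^\pm)^{-1}$, they satisfy

$$u^\pm=t^\pm+h\chi^\pm\omega+o(h),\qquad |\partial u^\pm_n/\partial\omega_m|\le Che^{-c|n-m|}.\tag{11}$$

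They define an effective random field and its integral,

$$\phi_n=\frac{\omega_n}{2\delta}\int_0^1\left[u^+_n(s\omega)-u^-_n(s\omega)\right]ds=\eta_n+O(h),\qquad V_n=\sum_{j=1}^n\phi_j .\tag{12}$$

We do not truncate this expression, because errors per bond would accumulate over domains of length $h^{-2}$.

Let $t^x$ be the abrupt step equal to $t^-$ for $n\le x$ and to $t^+$ for $n>x$. Put

$$g_x=\max_{k\in\mathcal K_x}\frac1{2\delta}\sum_n\omega_n(k_n-t^x_n),\tag{13}$$

and define $\bar g_x$ in the same way for falling kinks. Both are bounded. With $\Gamma=\mu/(\delta h)$, the effective energy of a sign pattern, in units of $2\delta h$, is

$$\mathcal H(\sigma)=\sum_{\text{rising }x}\Big(\frac\Gamma2-g_x\Big)+\sum_{\text{falling }y}\Big(\frac\Gamma2-\bar g_y\Big)-\sum_{\sigma(n)=+}\phi_n .\tag{14}$$

We now relate it to a minimizer $t$ of Eq. (1), with pattern $\sigma$. All estimates in this section are uniform in $L$ and $\omega$.

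*Local structure.* Let $h\to0$ and look at $t$ around bonds whose distance from the ends diverges. Every pointwise limit is stable. By Sec. III and compactness we obtain three facts:

- Around a kink at $x$, $t$ approaches $\mathcal K_x$ or $\bar{\mathcal K}_x$.
- The distances between kinks diverge, because $\Delta$ is strictly monotone in the limit.
- Beyond a fixed distance from the kinks and the ends, $t$ is regular with sign $\sigma(n)$.

With $d(n)$ the distance to the nearest kink or end, Eq. (10b) gives

$$|t_n-u_n^{\sigma(n)}|\le Ce^{-c\,d(n)} .\tag{15}$$

*Reversing an interval.* Let $\tilde\sigma$ arise by reversing $\sigma$ on an interval $\alpha<n\le\beta$ where it is constant. Assume that $\beta-\alpha\ge3r$. Assume also that no end, and no kink other than possibly $\alpha$ and $\beta$, lies within $3r$ of the interval. We claim that, as $h\to0$ and $r\to\infty$,

$$\mathcal H(\tilde\sigma)-\mathcal H(\sigma)\ge-o(1)-Ce^{-cr}/h .\tag{16}$$

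Continue both patterns from the neighborhood of the interval to the infinite chain, without further kinks. Write $u^\sigma_n=u_n^{\sigma(n)}$, and similarly $t^\sigma$. Each of $\alpha,\beta$ is a kink of exactly one pattern. For such a kink $x$ define $w^x$, supported on $|n-x|\le r$, as follows:

- If $x$ belongs to $\sigma$, put $w^x=t-u^\sigma$.
- If $x$ belongs to $\tilde\sigma$, put $w^x=k-t^{\tilde\sigma}$, where $k$ attains $g_x$ or $\bar g_x$.

In both cases $|w^x_n|\le Ce^{-c|n-x|}$. Moreover $w^x$ is within $o(1)$, in $\ell^1$, of the difference between a minimal kink at $x$ and the abrupt step. Put

$$v(s)=u^\sigma(s\omega)+\sum_{x\in\sigma}w^x,\qquad \tilde v(s)=u^{\tilde\sigma}(s\omega)+\sum_{x\in\tilde\sigma}w^x .$$

Let $G(s)$ be the cost of changing $v(s)$ into $\tilde v(s)$ when the disorder is $s\omega$. We estimate it in three steps.

First, Eq. (15) shows that $t$ and $v(1)$ differ by $O(e^{-cr})$ in $\ell^1$ on $[\alpha-2r,\beta+2r]$. The change to $\tilde v(1)$ takes place in $[\alpha-r,\beta+r]$, which is flanked by regular stretches of length $r$. Minimality of $t$ and (E3) give $G(1)\ge-Ce^{-cr}$.

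Second, $G(0)=\mathcal E(\tilde v(0))-\mathcal E(v(0))$. For a configuration with two kinks, split the site sum in Eq. (7) at the midpoint. By (E3) the energies of the two kinks add, up to $O(e^{-cr})$. Each kink of $v(0)$ costs at least $\mu$, and each kink of $\tilde v(0)$ costs $\mu+O(e^{-cr})$. Writing $\#\sigma$ for the number of kinks,

$$G(0)\le\mu\,(\#\tilde\sigma-\#\sigma)+Ce^{-cr}.$$

Third, we differentiate in a finite chain and pass to the limit using (E3):

$$\frac{dG}{ds}=-h\sum_n\omega_n(\tilde v_n-v_n)+\sum_n[f_n(\tilde v)-sh\omega_n]\frac{d\tilde v_n}{ds}-\sum_n[f_n(v)-sh\omega_n]\frac{dv_n}{ds}.\tag{17}$$

By Eq. (10a), the brackets decay exponentially with the distance from $\alpha$ and $\beta$. At any fixed distance they tend to zero, since the configurations approach stable ones. The derivatives are $O(h)$ by Eq. (11), so the last two sums are $o(h)$.

On integration over $s$, the first sum gives the field term of Eq. (14), together with the terms $\sum_n\omega_nw^x_n$. For a rising kink of $\tilde\sigma$ such a term equals $2\delta g_x+O(e^{-cr})$. For a rising kink of $\sigma$ it is at most $2\delta g_x+o(1)$. The same holds for falling kinks with $\bar g_x$. Altogether,

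$$G(1)\le2\delta h\,[\mathcal H(\tilde\sigma)-\mathcal H(\sigma)]+o(h)+Ce^{-cr},$$

which proves Eq. (16).

*Counting.* From now on we ignore $O(1/h)$ bonds at each end. Apply Eq. (16) to the interval between two consecutive kinks, with $r$ diverging slowly. Removing them lowers $\mathcal H$ by at least $\Gamma-C(\beta-\alpha)$, while the error is $o(\Gamma)$. Consecutive kinks are therefore at least $c\Gamma$ apart. We may now take $r=\lceil h^{-1/2}\rceil$, which makes the whole error in Eq. (16) $o(1)$.

Put $P_y=V_y+\bar g_y$ and $Q_x=V_x-g_x$. A *zigzag of height* $\Gamma'$ is an increasing sequence of bonds, labeled alternately low and high, such that $P_y-Q_x\ge\Gamma'$ whenever a low $x$ and a high $y$ are neighbors. Let $N_L(\Gamma')$ be the maximal length of a zigzag in the chain. For every $\theta>0$ and all small $h$,

$$N_L(\Gamma+\theta)-C/h\le\#\sigma\le N_L(\Gamma-\theta)+C/h .\tag{18}$$

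For the upper bound, note that removing a consecutive rising $x$ and falling $y$, in either order, changes $\mathcal H$ by $P_y-Q_x-\Gamma$. By Eq. (16), the kinks form a zigzag of height $\Gamma-\theta$.

For the lower bound, let $x<y$ satisfy $P_y-Q_x\ge\Gamma+\theta$, so that $y-x\ge c\Gamma$. Suppose that $\sigma=-$ throughout $(x,y]$. Extend this interval to a neighboring kink on any side where one lies within $3r$, and reverse it. If neither endpoint is a kink of $\sigma$, then $\mathcal H$ falls by at least $\theta$. Otherwise it falls by at least $\Gamma-O(r)$. Both cases contradict Eq. (16).

Hence $\sigma=+$ somewhere between each low bond and the next high one. Likewise $\sigma=-$ somewhere between each high bond and the next low one. This proves Eq. (18).

## V. Average density of kinks

The field $\phi_n$ is correlated, so we replace $V$ by a martingale [14]. Let $\mathcal F_j$ be generated by the $\omega_i$ with $i\le j$, and put

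$$\xi_j=\sum_n\big(\mathbb E[\phi_n|\mathcal F_j]-\mathbb E[\phi_n|\mathcal F_{j-1}]\big),\qquad M_n=\sum_{j=1}^n\xi_j,\qquad S_n=\sum_{j=1}^n\eta_j .$$

A unit shift of the disorder exchanges the two dimerizations. It exchanges $g$ with $\bar g$ and reverses the signs of $\phi$, $\xi$ and $\eta$. Thus the means $\mathbb E\phi_n$ alternate in sign, and $\xi_j^2$ is stationary and ergodic.

Write $\phi_n=\eta_n+h\zeta_n$. By Eq. (11), $\zeta_n$ is bounded and its dependence on distant $\omega_m$ decays exponentially, uniformly in $h$. Consequently $\xi_j=\eta_j+O(h)$ and $\sup_n|V_n-M_n|=O(h)$. As $h\to0$,

$$\zeta_n\to\frac{\omega_n}{4\delta}\sum_m(\chi^+-\chi^-)_{nm}\,\omega_m .$$

Since $\mathbb E\,\omega_0\omega_n\omega_m$ vanishes unless $n=m=0$, the variance per bond is

$$A_h=\mathbb E\xi_0^2=1+2h\sum_n\mathbb E\,\omega_0\zeta_n+O(h^2)=1+\frac{h\,m_3(\chi_s-\chi_w)}{2\delta}+o(h).\tag{19}$$

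Next fix an integer $m$, and let $g^{(m)},\bar g^{(m)}$ be given by Eq. (13) with the sum restricted to $|n-x|\le m$. The variables

$$a_j=g^{(m)}_{j-m}+(S_j-S_{j-m}),\qquad b_j=\bar g^{(m)}_{j-m}-(S_j-S_{j-m})$$

are bounded and depend only on $\omega_{j-2m},\dots,\omega_j$. Up to uniform errors $O(e^{-cm}+mh)$,

$$Q_{j-m}=M_j-a_j,\qquad P_{j-m}=M_j+b_j .\tag{20}$$

We count the zigzags of these adapted processes, at a height $\Gamma'=\Gamma+O(1)$. Bounded error terms may depend on $m$ and $\theta$.

We use the usual construction of large extrema [15]. An ascent starts at a stopping time $\tau$. Put

$$\ell_j=\min_{\tau\le i\le j}(M_i-a_i),\qquad R_j=M_j-\ell_j .$$

The ascent ends at the first time $\tau'$ with $R_j+b_j\ge\Gamma'$. A descent, defined symmetrically, then begins, and so on.

The extremal points of the completed stages form a zigzag. Conversely, by induction, the $i$-th stage ends no later than the $(i+1)$-th point of any zigzag that starts low. So the number of completed stages differs from the maximal zigzag length by at most two. At fixed $h$ the durations have uniform exponential tails, since a long run of increments of the appropriate sign ends a stage.

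Assume now that $\omega_n$ has a density. Appendix B proves the following property of overshoots.

**(O)** There is a number $\rho_m$ such that for each $\theta>0$ one can choose $D$ for which the following holds at small $h$. Start at any stopping time, and let $z$ be a level, known at that time, at least $D$ above $M$. When $M+b$ first reaches $z$, the overshoot $M-z$ has conditional mean within $\theta$ of $\rho_m$. The same holds with $S$ in place of $M$.

By the unit shift, the same $\rho_m$ describes the overshoot $O_z=z-M$ when $M-a$ first falls to $z$. All overshoots are bounded.

Expanding $R_j^2-R_{j-1}^2$ and summing gives the exact identity

$$R_{\tau'}^2-R_\tau^2=\sum_{\tau<j\le\tau'}\big(2R_{j-1}\xi_j+\xi_j^2\big)-2\int_{\ell_{\tau'}}^{\ell_\tau}O_z\,dz .\tag{21}$$

We take expectations conditional on $\mathcal F_\tau$. The terms $R_{j-1}\xi_j$ drop out, and $R_\tau=O(1)$.

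In the integral, replace the condition that level $z$ is reached by time $\tau'$ by the same condition for $z+D'$. Here $D'$ exceeds $D$ by a sufficiently large constant. This changes the integral by $O(1)$. The new condition is decided when $z+D'$ is first reached, so (O) applies:

$$\mathbb E\int_{\ell_{\tau'}}^{\ell_\tau}O_z\,dz=[\rho_m+O(\theta)]\,\mathbb E(\ell_\tau-\ell_{\tau'})+O(1).\tag{22}$$

This argument is valid for any stopping time $\tau'$ of finite mean. For our $\tau'$, optional stopping gives $\mathbb E(\ell_\tau-\ell_{\tau'})=\Gamma'+O(1)$.

To evaluate the left side of Eq. (21), apply (O) at the first time when $R_j\ge\Gamma'-D'$, with level $\ell_j+\Gamma'$. By optional stopping, the probability of a new minimum before this level is reached is $O(1/\Gamma')$. Hence

$$\mathbb ER_{\tau'}^2=\Gamma'^2+2[\rho_m+O(\theta)]\,\Gamma'+O(1).$$

Combining the three relations, we obtain

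$$\mathbb E\sum_{\tau<j\le\tau'}\xi_j^2=[\Gamma'+2\rho_m+O(\theta)]^2\tag{23}$$

for small $h$, uniformly in the past. Descents obey the same relation.

By the law of large numbers for martingale differences, every limit point of the average of $\sum\xi_j^2$ per stage lies in the range given by Eq. (23). By the ergodic theorem, its average per bond tends to $A_h$. The ratio of these two averages is the number of stages per bond. Equations (18) and (20) therefore give

$$\nu^{-1/2}=A_h^{-1/2}\left[\Gamma+2\rho_m+O(\theta+e^{-cm})\right].\tag{24}$$

In Sec. VI we show that $|\rho_m-\rho|\le Ce^{-cm}$. Insert Eq. (19), and let first $h\to0$, then $\theta\to0$ and $m\to\infty$. This proves Eq. (5).

If $\omega_n$ has no density, fix $m$ and use only the boundedness of the overshoots. The right side of Eq. (23) becomes $\Gamma^2+O(\Gamma)$, which proves Eq. (4).

## VI. Kink profile and comparison with the Ising model

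Apply the mirror images of Eqs. (21) and (22) to the walk $S$, on a fixed interval of $N$ steps. Put $R_N=\max_{0\le j\le N}(S_j+b_j)-S_N$. By Donsker's theorem the mean of the maximum is asymptotic to $\sqrt{2N/\pi}$. Thus

$$\mathbb ER_N^2=N-\rho_m\sqrt{8N/\pi}+o(\sqrt N).\tag{25}$$

For a minimal falling kink $k$, define the weight of the positive dimerization on bond $n$, and the corresponding sum:

$$F_n(k)=\frac{(-1)^n(k_n-t_n^-)}{2\delta}\in[0,1],\qquad \Phi(k)=\sum_n\eta_n\left[F_n(k)-1_{n\le0}\right].$$

Then $\max_{\bar{\mathcal K}_j}\Phi=S_j+\bar g_j$, and $X_N=\max_{k^0\preceq k\preceq k^N}\Phi(k)-\Phi(k^N)$. So $X_N$ differs from $R_N$ in three ways.

1. The truncation of $\bar g$ changes the second moment by $O(e^{-cm}\sqrt N)$.

2. The range of the maximum differs by $O(m)$ bonds at each end, which changes the maximum by at most $O(m)$. When the right end matters, both quantities are bounded. When the left end matters, $\max_{j\le N}S_j$ is bounded, an event whose probability tends to zero. By the Schwarz inequality, the second moment changes by $o(\sqrt N)$.

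3. The reference points differ by $\Phi(k^N)-S_N=\sum_nc_n\eta_n$, with $\sum|c_n|\le C$. Since $X_N$ is Lipschitz in each $\eta_n$, we have $|\mathbb E\,\eta_nX_N|\le C$. The second moment therefore changes by $O(1)$.

It follows that the upper and lower limits in Eq. (3) lie within $Ce^{-cm}$ of $\rho_m$, for every $m$. Hence the limit $\rho$ exists and $|\rho_m-\rho|\le Ce^{-cm}$.

Now let the density be symmetric. The RFIM with one spin per bond corresponds to $\phi=\eta$ and $a=b=0$. By the renewal theorem for ladder heights, its mean overshoot is the number $\rho_{\rm I}$ in Eq. (6), familiar from corrected diffusion approximations [16]. Section V then gives $\nu^{-1/2}=\Gamma+2\rho_{\rm I}+o(1)$ for this model. This agrees with the derivative of Collin's ground state energy [8] with respect to the wall energy. Equation (25) and time reversal give

$$\psi_j\equiv\mathbb E\Big(\max_{0\le i\le j}S_i\Big)^2=j-\rho_{\rm I}\sqrt{8j/\pi}+o(\sqrt j).$$

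To compare the two models, we represent a smooth kink as an average of abrupt ones. Take independent uniform variables $U_n\in[0,1]$, and put

$$J_k=\{n:\ F_n(k)<U_n\le F_n(k^N)\}.$$

These sets are almost surely finite, and they are nested because the kinks are totally ordered. We have

$$0\le X_N=\max_k\,\mathbb E_U\sum_{n\in J_k}(-\eta_n)\le\mathbb E_U\max_k\sum_{n\in J_k}(-\eta_n).$$

For fixed $U$, the sums on the right are among the partial sums of a random walk with $|J_{k^0}|$ steps. Jensen's inequality gives $\mathbb EX_N^2\le\mathbb E\,\psi_{|J_{k^0}|}$.

The number $|J_{k^0}|$ has mean $\sum_n[F_n(k^N)-F_n(k^0)]=N$. Its variance is bounded, because the kink has exponential tails. Therefore

$$\mathbb EX_N^2\le N-\rho_{\rm I}\sqrt{8N/\pi}+o(\sqrt N),$$

which is Eq. (6).

## VII. Summary and discussion

We have shown that the ground state of a weakly disordered SSH chain consists of long dimerized domains separated by nearly minimal kinks. With $\nu_0=(K\delta\epsilon/\mu)^2$, the density of these kinks is

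$$\nu=\nu_0\left[1-\left(4\rho-\frac{\mu\,m_3(\chi_s-\chi_w)}{2\delta^2}\right)\sqrt{\nu_0}+o(\sqrt{\nu_0})\right].$$

The leading factor is the law of Refs. [1,2], which is thus valid at every coupling. The correction has two sources. The term $\rho$ arises because a kink cannot take full advantage of a sharp extremum of the integrated disorder. It replaces the arbitrary cell size of the Ising description by a quantity determined by the chain. The term in $m_3$ comes from the different relaxation of strong and weak bonds, and is missed by a first-order expansion of the energy. Skewed disorder is natural for chain twists, which can only reduce the hopping amplitudes.

Several ingredients have precedents. The existence of SSH kinks was proved in Ref. [10], and the exponential decay of their tails in Ref. [11]. Diffuse interfaces were located at Brownian extrema, to leading order, in the random field Kac model [17]. Shifts of the wall energy by a constant occur in the RFIM results of Refs. [7,8]. What we add is the reduction of the electron–lattice problem with an error $o(\epsilon)$ per kink, the two-term law (5), and the inequality (6).

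Our result is restricted to zero temperature, a classical lattice and noninteracting electrons. It does not address the thermal part of Ref. [2] or the charge and spin of the kinks. The limit $\epsilon\to0$ is taken at fixed $K$, and $\rho$ is given by Eq. (3) rather than in closed form. We expect $\rho$ to grow as the square root of the kink width at weak coupling, but we have not proved this.

## Appendix A

Here we prove (E1)–(E3). Coulson's formula [18] reads

$$\mathrm{Tr}|T|=\frac2\pi\int_0^\infty\ln\big(y^{-(L+1)}Z\big)\,dy,\qquad Z=\det(y+iT).$$

The determinant is the partition function of a monomer–dimer chain [19], with monomer weight $y$ and dimer weights $t_n^2$. Let $e_n\in\{0,1\}$ be the occupation of bond $n$. Differentiation gives

$$p_n=\frac4{\pi t_n}\int_0^\infty\langle e_n\rangle\,dy,\qquad 
H_{nm}=\Big(K+\frac{p_n}{t_n}\Big)\delta_{nm}-\frac8{\pi t_nt_m}\int_0^\infty\mathrm{Cov}(e_n,e_m)\,dy .$$

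Removing a dimer shows that $\langle e_n\rangle\le t_n^2/(t_n^2+y^2)$. This proves (E1).

The $e_n$ form a two-state Markov chain, so their correlation coefficients multiply along the chain. For neighbors the covariance is $-\langle e_n\rangle\langle e_{n+1}\rangle$, which is at most $-c$ for $1\le y\le2$. This proves (E2).

For (E3), shorten the stretch if necessary so that $r$ is odd. Let $Z_{\alpha\beta}$ be its partition function, given the occupations $\alpha,\beta$ of the two adjacent bonds. The determinant of the product of transfer matrices gives

$$Z_{00}Z_{11}-Z_{01}Z_{10}=\prod t_n^2 .$$

Hence the weights of the two sides factorize, up to a factor between 1 and

$$\Lambda=1+\frac{\prod t_n^2}{Z_{01}Z_{10}} .$$

Allow dimers only on alternate bonds in $Z_{00}$, and only on the remaining bonds in $Z_{11}$. This yields $Z_{00}Z_{11}\ge\prod(t_n^2+y^2)$, and therefore $\Lambda-1\le C/(ry^2)$.

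If the stretch is regular, let it begin and end with strong bonds. Cover it by strong dimers and one monomer. This shows that $Z_{01}$ and $Z_{10}$ are both at least $cy\prod_{\rm strong}t_n^2$. Therefore

$$\Lambda-1\le \frac{C}{y^2}\,\frac{\prod_{\rm weak}t_n^2}{\prod_{\rm strong}t_n^2}\le \frac{Ce^{-cr}}{y^2}.$$

In both cases $\Lambda\le1+\kappa^2/y^2$, with $\kappa$ of the form stated in (E3). Mixed differences of $\ln Z$ between the two sides are at most $2\ln\Lambda$. Changing one side, or conditioning on it, alters probabilities on the other side by at most $\min(1,\Lambda^2-1)$. The integrals of both bounds over $y$ are $O(\kappa)$, which proves (E3).

## Appendix B

Here we prove (O), with $m$ fixed. We use Prokhorov's theorem [20]: normalized sums of independent, identically distributed variables with a density and finite variance converge to the Gaussian law in total variation. We apply it to the pairs $\eta_{2i-1}+\eta_{2i}$.

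First consider $S$. Take two walks starting at even times, with arbitrary pasts, at distances $z+O(1)$ below the level. Run them for an even number of steps comparable to $z$, but so few that passage is impossible during these steps and the next $2m+1$. The laws of the two remaining distances differ by $o(1)$ in total variation as $z\to\infty$. The overshoot is a bounded function of this distance and of the later increments only. The two mean overshoots therefore differ by $o(1)$.

A walk that starts farther away can be stopped at the first even time when it is within $z$ of the level. Its distance is then $z+O(1)$. So the mean overshoots satisfy the Cauchy criterion, uniformly in the past and in the starting time. We call their limit $\rho_m$.

Now consider $M$. It has bounded increments and does not converge, so it is unbounded in both directions. Stop it when it first comes within $D$ of the level, and compare it with the walk that continues from this point with steps $\eta_j$. For large $D$, the mean overshoot of that walk is as close to $\rho_m$ as we wish.

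With probability arbitrarily close to one, the walk passes the level within $j_0$ steps, where $j_0$ is independent of $h$. During these steps the two processes differ by at most $Cj_0h$. Their passage times agree unless, at one of these steps, the walk plus $b$ is within $Cj_0h$ of the level.

For large $D$ this can happen only after step $2m+1$. The first increment is then independent of all other terms in the walk plus $b$, and it has a density. The probability of such a near miss therefore tends to zero with $h$, uniformly in the past. Since the overshoots are bounded, (O) follows.

## References

1. M. V. Mostovoy, M. T. Figge and J. Knoester, arXiv:cond-mat/9703103.
2. M. V. Mostovoy, M. T. Figge and J. Knoester, arXiv:cond-mat/9711107.
3. W. P. Su, J. R. Schrieffer and A. J. Heeger, Phys. Rev. B **22**, 2099 (1980).
4. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
5. D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E **64**, 066107 (2001).
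6. O. Collin, G. Giacomin and Y. Hu, arXiv:2401.03927.
7. G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, arXiv:2501.08797.
8. O. Collin, arXiv:2511.18912.
9. T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).
10. M. Garcia Arroyo and É. Séré, preprint hal-00769075 (2012).
11. D. Gontier, A. E. K. Kouande and É. Séré, arXiv:2308.00145.
12. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
13. S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
14. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
15. J. Neveu and J. Pitman, Séminaire de Probabilités XXIII, Lecture Notes in Math. **1372**, 239 (1989).
16. D. Siegmund, Adv. Appl. Probab. **11**, 701 (1979).
17. M. Cassandro, E. Orlandi, P. Picco and M. E. Vares, arXiv:math/0402174.
18. C. A. Coulson, Proc. Cambridge Philos. Soc. **36**, 201 (1940).
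19. O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
20. Yu. V. Prokhorov, Dokl. Akad. Nauk SSSR **83**, 797 (1952).
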